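\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The characteristic algebra and Arnold's inequality]
{Nontriviality of the characteristic algebra does not imply Arnold's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold's lower bound for the number of Reeb chords on a Legendrian submanifold is known to hold when the characteristic algebra has a finite-dimensional representation. We show that nontriviality of this algebra gives no bound at all on the homology in terms of the number of chords. For every $n\ge2$ we construct closed Legendrian submanifolds of $\RR^{2n+1}$ with a fixed number of Reeb chords, arbitrarily large Betti numbers, and non-acyclic Chekanov--Eliashberg algebra over $\ZZ_2$. For $n\ge3$ they are orientable and have Maslov class zero. The construction turns the isomorphism $\mathcal{L}\cong\mathcal{L}^2$ of free modules over the Leavitt algebra into an exact Lagrangian cobordism from a Legendrian link to itself.
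\end{abstract}

\maketitle

\section{Introduction}

The Chekanov--Eliashberg algebra $(\mathcal{A}(\Lambda),\partial)$ of a closed Legendrian submanifold $\Lambda\subset\RR^{2n+1}$ is a semifree differential graded algebra (DGA) generated by the Reeb chords on $\Lambda$; see \cite{Che,EES3}. Its quotient $\mathcal{C}(\Lambda)$ by the two-sided ideal generated by the boundaries is the characteristic algebra of L. Ng \cite{Ng}. G. Dimitroglou Rizell proved that $\mathcal{C}(\Lambda)$ is nontrivial exactly when the DGA is not acyclic \cite[Corollary 1.2]{DR1}. Being non-acyclic thus amounts to having a nonzero representation, possibly of infinite dimension. We are interested in how much geometric rigidity follows from this property.

The natural test is {\bf Arnold's inequality}
\begin{equation}\label{eq:arnold}
\#\{\text{Reeb chords on }\Lambda\}\ \ge\ \frac12\sum_i b_i(\Lambda),\qquad b_i(\Lambda):=\dim H_i(\Lambda;\ZZ_2),
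\end{equation}
for chord-generic $\Lambda$, i.e.\ when the Lagrangian projection has only transverse double points. It was proved in \cite{EES2,EESa} when $\mathcal{C}(\Lambda)$ has a one-dimensional representation. Dimitroglou Rizell and R. Golovko extended it to connected orientable $\Lambda$ with a representation of any finite dimension \cite[Theorem 1.6]{DRG}. On the other hand, it fails for the surface of D. Sauvaget \cite{Sau} and for the loose Legendrians of T. Ekholm, Y. Eliashberg, E. Murphy and I. Smith \cite{EEMS}. It is observed in \cite{DRG} that all counterexamples known at the time had acyclic DGAs, and the non-acyclic case is left open there. We show that \eqref{eq:arnold} fails in that case, by an arbitrarily large amount.

\subsection{Main results}
All DGAs are taken over $\ZZ_2$, without homology coefficients. An {\bf augmentation} of $\Lambda$ in a unital $\ZZ_2$-algebra $R$ is a unital algebra map $\mathcal{C}(\Lambda)\to R$, with no condition on degrees. If one exists with $R\neq0$, then $1$ is not a boundary. We use the {\bf Leavitt algebra} \cite{Lea}
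\[
\mathcal{L}:=\ZZ_2\langle f_1,f_2,g_1,g_2\rangle\big/\big(f_ig_j=\delta_{ij},\ \ g_1f_1+g_2f_2=1\big).
\]
It is nonzero, since it acts on any vector space $V\cong V\oplus V$ by the two projections $f_i$ and the two inclusions $g_i$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are an integer $c_n$ and closed, connected, chord-generic Legendrian submanifolds $\Lambda_N\subset\RR^{2n+1}$, $N=1,2,\ldots$, such that:
\begin{enumerate}
\item $\Lambda_N$ has exactly $c_n$ Reeb chords;
\item $b_i(\Lambda_N)\ge N$ for every $0<i<n$;
\item $\Lambda_N$ has an augmentation in $\mathcal{L}$.
\end{enumerate}
When $n\ge3$, the Maslov class of $\Lambda_N$ vanishes and $\Lambda_N$ is diffeomorphic to
\[\big(T^3\,\#\,(4N+1)(S^1\times S^2)\big)\times T^{n-3}.\]
\end{theorem}

A loose Legendrian in the sense of \cite{Mur} has an acyclic DGA, so we obtain the following.

\begin{corollary}
In every dimension $n\ge2$, Arnold's inequality fails for infinitely many non-loose Legendrian submanifolds with nontrivial characteristic algebra. On the class of connected Legendrians with non-acyclic DGA, no function of the number of Reeb chords bounds the total Betti number from above.
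\end{corollary}

The restrictions on the dimension are necessary. A knot always satisfies \eqref{eq:arnold}. An orientable Legendrian surface in $\RR^5$ has at least $|\chi|/2$ Reeb chords for topological reasons, see \cite{DRG}, so our surfaces have to be non-orientable for large $N$. We do not produce simply connected examples, we do not treat coefficients other than $\ZZ_2$, and we make no attempt to minimise $c_n$.

\subsection{Results concerning endocobordisms}
If a Legendrian has an augmentation in $\ZZ_2$, then every exact Lagrangian cobordism from it to itself has the same total Betti number as the Legendrian \cite{CDGG}. Stabilised knots, whose DGAs are acyclic, have non-orientable such cobordisms of arbitrarily large genus \cite{CST}. Here too non-acyclicity is insufficient for rigidity.

\begin{theorem}\label{thm:endo}
For $k=1,2$ there is a two-component Legendrian link in $\RR^{2k+1}$ which has an augmentation in $\mathcal{L}$ and which admits, for every $N$, a connected exact Lagrangian cobordism to itself with $b_1\ge N$. For $k=2$ these cobordisms have Maslov class zero.
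\end{theorem}

\subsection{A brief outline of the construction}
Knots whose characteristic algebras have only infinite-dimensional representations were found by C. Shonkwiler and D. S. Vela-Vick \cite{SV} and by S. Sivek \cite{Siv2}. Sivek's representation already uses a splitting $V\cong V\oplus V$, and \cite[Theorem 1.10]{DRG} exhibits characteristic algebras without the rank property. These examples show where the proof of \eqref{eq:arnold} breaks down. Our task is to convert such an algebraic identity into a saving of Reeb chords.

We construct a knot containing a thin tube which one strand enters and which three mutually crossing strands leave. The Leavitt relations allow this knot to have an augmentation. A small meridian of one of the three strands can be enlarged until it surrounds all three. Since the strands cross each other, the two double points in the trace of this motion can be given action zero, and they are then removed by an exact surgery. The large meridian slides along the outside of the tube to the end with a single strand. There it shrinks, and it returns along that strand to its original position. Each repetition of this cycle adds topology to the cobordism and leaves its ends unchanged. Finally we double the cobordism, and all Reeb chords on the double come from the two ends.

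The use of embedded cobordisms to carry the topology of an immersion with few double points goes back to \cite{EEMS}, where the cobordisms come from an h-principle for loose Legendrians. Ours are explicit. Related doubling and suspension constructions appear in \cite{Ek2,EK}.

\section{The geometric setup}

We write $(x;y;z)$ for the coordinates on $J^1M=T^*M\times\RR$, with contact form $dz-y\,dx$, so that $J^1\RR^n=\RR^{2n+1}$. An open embedding $M\subset\RR^n$ gives an embedding $J^1M\subset J^1\RR^n$ which preserves Reeb chords. The existence of an augmentation in $R$ is invariant under Legendrian isotopy \cite{EES3}. It therefore also makes sense for Legendrians that are not chord-generic.

A {\bf grading} of a Legendrian is a grading of its Lagrangian projection, in the sense of \cite{Sei}, relative to the cotangent fibres. It exists precisely when the Maslov class vanishes, and this implies orientability. For a front whose only singularities are cusp edges and crossings, a grading is the same as a Maslov potential. A transverse intersection of two graded branches of dimension $l$ has an integer {\bf index} $i$. The index is constant under deformations through transverse graded pairs, it changes by one when one of the gradings is shifted by one, and it becomes $l-i$ when the branches are interchanged.

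\subsection{Cobordisms}
We describe cobordisms by their Legendrian lifts, as in \cite{BST,EHK}. Let $(x,s;Y,P;Z)$ be the coordinates on $J^1(M\times\RR)$. The {\bf cone} on a closed Legendrian $\Lambda\subset J^1M$ is
\[
C(\Lambda):=\{(x,s;e^sy,e^sz;e^sz)\ :\ (x;y;z)\in\Lambda,\ s\in\RR\}.
\]
A {\bf cobordism} from $\Lambda_-$ to $\Lambda_+$ is a Legendrian $W\subset J^1(M\times\RR)$ with embedded Lagrangian projection such that, for some $T>0$, it equals $C(\Lambda_\pm)$ where $\pm s\ge T$ and is compact over $|s|\le T$. For an {\bf immersed cobordism} we allow the Lagrangian projection to have finitely many transverse double points, \emph{provided that the two values of $Z$ agree at each of them}.

The map $(s,x,y,z)\mapsto(x,s;e^sy,e^sz)$ identifies the symplectisation of $J^1M$ with $T^*(M\times\RR)$. It turns the projection of a cobordism into an exact Lagrangian cobordism, whose primitive $P-Z$ vanishes on both ends. Translating $s$ by $a$ while multiplying $Y,P,Z$ by $e^a$ preserves all cones. Hence cobordisms, immersed or not, can be concatenated.

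\begin{theorem}[\cite{Ek1,EHK,DR2}]\label{thm:map}
A cobordism from $\Lambda_-$ to $\Lambda_+$, both chord-generic in $J^1\RR^n$, induces a unital algebra map $\mathcal{A}(\Lambda_+)\to\mathcal{A}(\Lambda_-)$ commuting with the differentials. In particular, if $\Lambda_-$ has an augmentation in $R$, then so has $\Lambda_+$.
\end{theorem}

The next lemma is well known; compare \cite{Cha}. It shows that the last assertion also holds without genericity.

\begin{lemma}\label{lem:isotopy}
A Legendrian isotopy $\Lambda_t$, $0\le t\le1$, gives a cobordism from $\Lambda_0$ to $\Lambda_1$ diffeomorphic to $\Lambda_0\times\RR$. A continuous family of gradings of the $\Lambda_t$ extends over it.
\end{lemma}
\begin{proof}
Parametrise $\Lambda_t$ by $(x_t;y_t;z_t)$ and put $h_t:=\dot z_t-y_t\dot x_t$. Let $t=t(s)$ equal $0$ for $s\ll0$ and $1$ for $s\gg0$. Then
\[\big(x_t,s;\ e^sy_t,\ e^s(z_t+t'h_t);\ e^sz_t\big)\]
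is Legendrian and has the required ends. If $t'$ is uniformly small, each map $(x_t,y_t,z_t+t'h_t)$ is an embedding, and then so is the Lagrangian projection. The gradings extend since the cobordism is a cylinder.
\end{proof}

\subsection{Surgery}
We need the surgery of L. Polterovich \cite{Pol} in an exact form. A {\bf neck} is a copy of $S^{l-1}\times[0,1]$ which replaces two $l$-discs.

\begin{lemma}\label{lem:surgery}
An immersed cobordism of dimension $l\ge2$ can be made into a cobordism with the same ends by inserting a neck at each double point. If $l=3$ and the immersed cobordism has a grading for which every double point has index $1$ or $2$, then the necks can be chosen so that the grading extends over them.
\end{lemma}
\begin{proof}
Order the two branches at a double point, and choose a Darboux ball in $T^*(M\times\RR)$ in which they are $\RR^l$ and $i\RR^l\subset\CC^l$, and which meets no other branch. In the ball we have $Y\,dx+P\,ds=\lambda_0+dg$ for some function $g$, where $\lambda_0$ is a multiple of $\sum_j\operatorname{Im}(\bar w_j\,dw_j)$. The function $Z-g$ is constant on each branch. The two constants are equal, because the values of $Z$ agree at the double point.

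Let $\gamma\subset\CC\setminus\{0\}$ be the following curve. It comes in along the positive real axis to a small radius $r$ and follows the circle of radius $r$ clockwise to the angle $-\pi/4$. It then moves radially to the radius $r/\sqrt3$, follows that circle counterclockwise to the angle $\pi/2$, and leaves along the positive imaginary axis. We have $\int_\gamma\operatorname{Im}(\bar w\,dw)=0$. We round the corners while keeping this equality, by adjusting the smaller radius.

The curve is embedded and disjoint from $-\gamma$, so $\{wv : w\in\gamma,\ v\in S^{l-1}\subset\RR^l\}$ is an embedded Lagrangian neck. Since the integral vanishes, $Z$ extends over the neck as a primitive of $Y\,dx+P\,ds$. This proves the first claim.

The grading extends over the neck of an ordered pair of branches when the index of that pair is $1$; see \cite[Section 2]{Sei}. Interchanging the branches replaces the index $i$ by $3-i$ when $l=3$. So one of the two orders works for $i=1$ and the other for $i=2$.
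\end{proof}

\subsection{Spinning and doubling}
Translate a closed Legendrian in $J^1\RR^k$ so that it lies over $x_k>0$, and identify $\RR^{k-1}\times\RR_{>0}\times S^1$ with an open subset of $\RR^{k+1}$ by polar coordinates. The {\bf front spinning} $\Sigma\Lambda\subset J^1\RR^{k+1}$ of \cite{EES1} is the product of $\Lambda$ with the zero section of $T^*S^1$.

\begin{theorem}[Theorem 1.8(1) in \cite{DRG}]\label{thm:spin}
A closed connected orientable Legendrian $\Lambda\subset J^1\RR^k$ has an augmentation in $R$ if and only if $\Sigma\Lambda$ has one.
\end{theorem}

\begin{lemma}\label{lem:double}
Let $W$ be a cobordism between chord-generic Legendrians $\Lambda_-,\Lambda_+\subset J^1\RR^k$. There is a closed chord-generic Legendrian $D(W)\subset J^1\RR^{k+1}$ with the following properties.
\begin{enumerate}
\item It is diffeomorphic to the double of $W\cap\{|s|\le T\}$, and it has a grading if $W$ has one.
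\item Its number of Reeb chords is the sum of those of $\Lambda_-$ and $\Lambda_+$.
\item There is a cobordism from $\Sigma\Lambda_-$ to $D(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $J^1(\RR^{k-1}\times\RR_{>0}\times S^1)$. Put $\psi(\theta):=(T+2)\cos\theta$ and
\[
D(W):=\{(x,\theta;\,Y,P\psi'(\theta);\,Z)\ :\ (x,\psi(\theta);Y,P;Z)\in W\}.
\]
Over each open half circle on which $\psi'\ne0$, this is a copy of $W\cap\{|s|<T+2\}$ under a change of base coordinate. In particular it has no Reeb chords there. Near the two critical points of $\psi$ it is
\begin{equation}\label{eq:pole}
\{(x,\theta;\,e^\psi y,\,e^\psi z\psi';\,e^\psi z)\ :\ (x;y;z)\in\Lambda_\pm\}.
\end{equation}
The Reeb chords of \eqref{eq:pole} are those of $\Lambda_\pm$, placed at the critical point, and they are transverse because $\psi''\neq0$ there. The gradings of the two halves both agree with that of $\Lambda_\pm$ on \eqref{eq:pole}. This proves (1) and (2).

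For (3), choose a smooth convex function $a(\sigma)$ equal to $0$ for $\sigma\le-1$ and to $\sigma$ for $\sigma\ge1$. Put $b(\sigma):=\sigma-a(\sigma)$. Then $a'+b'=1$, and $-1\le b\le0$ for $\sigma\ge-1$. Let $X$ consist of the points
\[
\big(x,\theta,\sigma;\ e^aY,\ e^aP\psi',\ e^a(a'Z+b'P);\ e^aZ\big),
\quad\text{where }(x,\psi(\theta)+b(\sigma);Y,P;Z)\in W.
\]
All critical values of $\psi(\theta)+b(\sigma)$ lie in $|s|>T$, where $s$ is a submersion on $W$. Hence $X$ is parametrised by a smooth manifold, and differentiating $e^aZ$ shows that it is Legendrian.

We claim that the Lagrangian projection of $X$ determines $P$ smoothly. Where $\psi'\neq0$, we read it off from the momentum of $\theta$. Where $\sigma<-1$, it equals the momentum of $\sigma$. Near the remaining points we have $|\psi+b|>T$, hence $Z=P$, and the momentum of $\sigma$ is $e^aP$. The Lagrangian projection of $X$ thus determines that of the corresponding point of $W$, so it is an embedding.

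For $\sigma\ge1$, $X$ is the cone on $D(W)$. For $\sigma\ll0$ it is the cone on the Legendrian given by formula \eqref{eq:pole} for $\Lambda_-$ and all $\theta$. Scaling $\psi$ to zero isotopes the latter to $\Sigma\Lambda_-$, and we conclude by Lemma \ref{lem:isotopy}.
\end{proof}

\section{A knot with an augmentation in the Leavitt algebra}

We number the strands of a front from the top, and write $\sigma_j$ for a crossing of the strands in positions $j$ and $j+1$.

\subsection{Morse complex sequences}
The following is the notion of \cite{Hen}, with coefficients in a possibly noncommutative $\ZZ_2$-algebra $R$. Consider free right $R$-modules with an ordered basis $e_1,\ldots,e_m$, one element for each strand, and an endomorphism $d$ such that $de_j\in\sum_{i<j}e_iR$. A {\bf Morse complex sequence} on a front starts and ends with the zero module, and passes from left to right by the following moves.
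\begin{enumerate}[leftmargin=3em]
\item[(H)] Anywhere, replace a basis element $e_j$ by $e_j+\sum_{i<j}e_ir_i$ with $r_i\in R$.
\item[(X)] At a crossing $\sigma_j$, interchange $e_j$ and $e_{j+1}$. This requires the coefficient of $e_j$ in $de_{j+1}$ to vanish.
\item[(C)] At a cusp in positions $j,j+1$, add or remove the basis elements $e_j,e_{j+1}$. They must satisfy $de_{j+1}=e_j$ and $de_j=0$, and must not occur in the image under $d$ of any other basis element.
\end{enumerate}
Each move can be reversed, so a sequence on a tangle gives one on its mirror image.

\begin{lemma}\label{lem:mcs}
A Legendrian knot whose front has a Morse complex sequence over $R$ has an augmentation in $R$.
\end{lemma}
\begin{proof}
Bring the front into plat position by pulling the left cusps to the far left and the right cusps to the far right along thin fingers, using Reidemeister II moves. Carry the rank two summand of each cusp along its finger. It has no matrix entries in common with the other basis elements, so (X) is allowed at every new crossing. We may therefore assume that the front is a plat.

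For a plat, the DGA is generated by the crossings and the right cusps, and its differential is computed as follows \cite{Ng,Siv1}. To a vertical line attach the strictly upper triangular matrix $A$ whose entry $A_{ij}$ counts the admissible half-discs to the left of the line that end on strands $i$ and $j$. Just after the left cusps, $A=\sum_iE_{2i-1,2i}$, where $E_{ij}$ are the matrix units. At a crossing $q$ of type $\sigma_j$ we have $\partial q=A_{j,j+1}$, and $A$ is replaced by
\[
G(q)^{-1}\big(A+A_{j,j+1}E_{j,j+1}\big)G(q),\qquad G(q):=(1+qE_{j,j+1})S,
\]
where $S$ is the matrix of the transposition of $j$ and $j+1$. The $i$-th right cusp has differential $1+A_{2i-1,2i}$.

We define $\varepsilon$ on the crossings from left to right, in such a way that the matrix of $d$ is always $U^{-1}\varepsilon(A)U$ for some upper triangular $U$ with ones on the diagonal. This holds at the start and is preserved by (H). Such a conjugation does not change the entries $(j,j+1)$, so the condition in (X) gives $\varepsilon(\partial q)=0$ at the next crossing $q$. Put $\varepsilon(q):=U_{j,j+1}$ and write $U=(1+\varepsilon(q)E_{j,j+1})U_0$. The entry $(j,j+1)$ of $U_0$ vanishes, so $SU_0S$ is again upper triangular with ones on the diagonal. Since $US=G(\varepsilon(q))\,SU_0S$, the induction continues.

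At the right end, (C) gives $\varepsilon(A_{2i-1,2i})=1$. Sending the right cusps to zero, we obtain $\varepsilon\circ\partial=0$.
\end{proof}

\begin{lemma}\label{lem:twice}
If a front has a Morse complex sequence, then so has the front obtained by replacing a crossing $\sigma_j$ with $\sigma_j^2$.
\end{lemma}
\begin{proof}
Let the move at the crossing be $(e,e')\to(e',e)$. Both $de$ and $de'$ lie in the span of the basis elements above $e$. Hence the alternating moves (H) and (X) in
\[
(e,e')\to(e,e+e')\to(e+e',e)\to(e+e',e')\to(e',e+e')\to(e',e)
\]
are allowed. They use two crossings and have the same effect.
\end{proof}

\subsection{The knot}\label{sec:knot}
Let $K$ be given by the front made of the following three parts.
\begin{itemize}
\item The {\bf left part} begins with three nested left cusps. These create strands $1,\ldots,6$, where strand $i$ is joined to strand $7-i$. They are followed by the braid $\sigma_5^2\sigma_4^2\sigma_3\sigma_2^2\sigma_3$, and then by a right cusp in positions $4$ and $5$.
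\item The {\bf middle part} is the braid $(\sigma_2\sigma_3\sigma_2)(\sigma_2\sigma_3^2\sigma_2)$ on the four remaining strands.
\item The {\bf right part} is the mirror image of the left part in a vertical line.
\end{itemize}
The braid in the left part induces the trivial permutation. So the strands entering the middle part are $1,2,3,6$, and strands $2,5,4,3$ form a single arc. The middle part fixes strands $1$ and $3$ and interchanges $2$ and $6$. Writing primes for the mirror images, the front is traversed in the cyclic order
\[6,\ 2',\ 5',\ 4',\ 3',\ 3,\ 4,\ 5,\ 2,\ 6',\ 1',\ 1,\]
so $K$ is a knot. Give strands $1,\ldots,6$ and their mirror images the values
\begin{equation}\label{eq:potential}
1,\quad0,\quad1,\quad0,\quad-1,\quad0.
\end{equation}
At each cusp the upper value exceeds the lower by one, and strands $2$ and $6$ have equal values. This is therefore a Maslov potential on $K$.

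\begin{proposition}\label{prp:knot}
The knot $K$ has an augmentation in $\mathcal{L}$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:mcs} and \ref{lem:twice}, it is enough to find a Morse complex sequence over $\mathcal{L}$ after replacing $\sigma_5^2$ by $\sigma_5$ in the left and right parts, and $\sigma_3^2$ by $\sigma_3$ in the middle part. The left braid is then $(\sigma_5\sigma_4)(\sigma_4\sigma_3\sigma_2)(\sigma_2\sigma_3)$. After the left cusps the ordered basis is
\[(t,a_1,a_2,b_2,b_1,o),\qquad do=t,\quad db_i=a_i,\quad dt=da_i=0.\]

First replace $o$ by $o':=o+b_1f_1+b_2f_2$. Since $do'=t+a_1f_1+a_2f_2$, we may move $o'$ upwards through $\sigma_5\sigma_4$. This gives $(t,a_1,a_2,o',b_2,b_1)$.

Next replace each $b_i$ by $b_i':=b_i+o'g_i$. The relations $f_jg_i=\delta_{ij}$ give $db_i'=tg_i$. So we may move $b_2'$ upwards through $\sigma_4\sigma_3\sigma_2$, which gives $(t,b_2',a_1,a_2,o',b_1')$.

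Then replace each $a_i$ by $a_i':=a_i+b_2'g_i$. We have $da_i'=tg_2g_i$, and the relation $g_1f_1+g_2f_2=1$ gives
\[do'=t+a_1'f_1+a_2'f_2+b_2'.\]
We may move $b_2'$ downwards through $\sigma_2\sigma_3$, which gives $(t,a_1',a_2',b_2',o',b_1')$.

Finally replace $b_2'$ by $do'$. This is a move (H), and $d(do')=0$. The elements $do',o'$ in positions $4,5$ can now be removed at the right cusp, since $d$ maps the remaining basis $(t,a_1',a_2',b_1')$ into $t\mathcal{L}$.

For the same reason, every move (X) in the modified middle part $(\sigma_2\sigma_3\sigma_2)^2$ is allowed. These six moves return the basis to the same order. On the right part we run the moves of the left part backwards.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

For $k=1$ put $\Lambda:=K$, and for $k=2$ put $\Lambda:=\Sigma K$. In both cases $\Lambda\subset J^1\RR^k$ is connected and graded. By Proposition \ref{prp:knot} and Theorem \ref{thm:spin}, both $\Lambda$ and $\Sigma\Lambda$ have augmentations in $\mathcal{L}$. The central step, proved in Section \ref{sec:core}, is the following.

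\begin{proposition}\label{prp:main}
After a Legendrian isotopy of $\Lambda$, there are a Legendrian $k$-sphere $\mu$ disjoint from $\Lambda$ and two immersed cobordisms as follows.
\begin{enumerate}[label=(\Alph*)]
\item $V_0$ goes from $\Lambda$ to $\Lambda\cup\mu$. It consists of a cylinder $\Lambda\times\RR$ and an open ball. It has one double point, at which these two pieces meet.
\item $V_1$ goes from $\Lambda\cup\mu$ to $\Lambda\cup\mu$. It consists of cylinders $\Lambda\times\RR$ and $\mu\times\RR$. It has two double points, at both of which these two pieces meet.
\end{enumerate}
If $k=2$, then $\Lambda\cup\mu$ has a grading which extends over $V_0$ and $V_1$ from all of their ends, and for which every double point has index $1$ or $2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Concatenate $V_0$ with $N$ copies of $V_1$ and apply Lemma \ref{lem:surgery}. This gives a cobordism from $\Lambda$ to $\Lambda\cup\mu$, which is graded when $k=2$. Its compact part consists of $\Lambda\times[0,1]$ and a ball, joined by $2N+1$ necks. Fix chord-generic perturbations of $\Lambda$ and of $\Lambda\cup\mu$, independently of $N$. By Lemma \ref{lem:isotopy} we can extend our cobordism to a cobordism $W_N$ between these perturbations. Set
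\[\Lambda_N:=D(W_N)\subset J^1\RR^{k+1}.\]

By Lemma \ref{lem:double}(2), the number of Reeb chords on $\Lambda_N$ does not depend on $N$. By Lemma \ref{lem:double}(3) there is a cobordism from $\Sigma\Lambda$ to $\Lambda_N$, so Theorem \ref{thm:map} gives an augmentation of $\Lambda_N$ in $\mathcal{L}$. By Lemma \ref{lem:double}(1), $\Lambda_N$ consists of $T^{k+1}$ and $S^{k+1}$ joined by $4N+2$ necks. For $k=1$ it is a connected surface with $b_1=8N+4$. For $k=2$ it is graded, hence orientable, and so it is $T^3\#(4N+1)(S^1\times S^2)$, with $b_1=b_2=4N+4$. This settles the cases $n=2$ and $n=3$.

To pass from dimension $n\ge3$ to $n+1$, replace $\Lambda_N$ by $D(C(\Lambda_N))$. This is a graded copy of $\Lambda_N\times S^1$ with twice as many Reeb chords. It has an augmentation in $\mathcal{L}$ by Theorem \ref{thm:spin}, Lemma \ref{lem:double}(3) and Theorem \ref{thm:map}. The bounds on the Betti numbers follow from the K\"unneth formula.
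\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endo}]
Apply Lemma \ref{lem:surgery} to $V_0$. By Theorem \ref{thm:map}, the link $\Lambda\cup\mu$ has an augmentation in $\mathcal{L}$. Now apply the same lemma to $N$ concatenated copies of $V_1$. The result consists of two cylinders joined by $2N$ necks. It is connected, has $b_1\ge2N-1$, and is graded when $k=2$.
\end{proof}

\subsection{The proof of Proposition \ref{prp:main}}\label{sec:core}
We begin by positioning $K$. For every small $\epsilon>0$ its front can be drawn as follows, with constants $L$ and $C$ independent of $\epsilon$.
\begin{enumerate}[label=(P\arabic*)]
\item Over $-L\le x\le2$, strand $6$ is the line $z=0$, and strand $1$ lies above $z=3$.
\item The rest of $K$ over this interval lies over $x>-L+2$ and satisfies $|y|,|z|\le C\epsilon$.
\item Over $|x|\le2$ only strands $1,2,3,6$ are present. Strands $6,3,2$ are the lines $z=2px-p^2$ with $p=0,-\epsilon,-2\epsilon$, respectively.
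\end{enumerate}
Indeed, the three lines in (P3) are ordered $2,3,6$ from the top at $x=-2$. They cross at $x=-3\epsilon/2$, $-\epsilon$ and $-\epsilon/2$, in the pattern $\sigma_2\sigma_3\sigma_2$ with which the middle part begins. Draw the left part over $x<-2$ with strand $6$ straight, multiply the heights of strands $2,\ldots,5$ by $\epsilon$, and join strands $2$ and $3$ to the lines. The remainder of the front is drawn over $x>2$.

When $k=2$ we work in $J^1(\RR\times\RR/10\ZZ)$, where $\Lambda$ is the product of $K$ with the circle. Every construction below lies over a compact part of the base, which we place in $\RR^2$ by polar coordinates at the end. We regard the three values of $p$ as points on the first coordinate axis. In both cases, the part of $\Lambda$ over the unit ball consists of one sheet above $z=3$ together with the three planes
\[\Pi_p:=\{z=2p\cdot x-|p|^2\}.\]
These are tangent to the paraboloid $z=|x|^2$. By \eqref{eq:potential}, their Maslov potentials are $0,1,0$.

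For $0<\rho\le1$, let $\mu_\rho$ be the Legendrian sphere
\[
y=(2-3u)x,\qquad z=|x|^2+u^3,\qquad\text{where }(x,u)\in\RR^k\times\RR,\quad|x|^2+u^2=\rho.
\]
Its front is a flying saucer along the paraboloid, with cusp edge $u=0$, and it satisfies $|z|\le1$. Now let $\rho(s)\le1$ be a smooth function which is constant and nonzero near each of $s=\pm\infty$. Assume that $0\le\rho'\le1$, and that
\begin{equation}\label{eq:speed}
\rho'(s)=1\quad\text{whenever}\quad\rho(s)\in\{0\}\cup[\epsilon^2/7,4\epsilon^2].
\end{equation}
The hypersurface $|x|^2+u^2=\rho(s)$ is smooth, and it parametrises the Legendrian $S_\rho\subset J^1(\RR^k\times\RR)$ given by
\[
Y=e^s(2-3u)x,\qquad P=e^s\big(|x|^2+u^3+\tfrac32u\rho'\big),\qquad Z=e^s\big(|x|^2+u^3\big).
\]
At each end it is the cone on $\mu_\rho$ if $\rho>0$ there, and it is empty otherwise.

\begin{lemma}[\bf Enlarging the meridian]\label{lem:grow}
The union $C(\Lambda)\cup S_\rho$ is an immersed cobordism. Its double points are the points $u=0$, $x=p$, $\rho(s)=|p|^2$, at which $S_\rho$ meets $C(\Pi_p)$. Moreover, the sphere $\mu_\rho$ is disjoint from the zero section for every constant $0<\rho\le1$.
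\end{lemma}
\begin{proof}
The Lagrangian projection of $S_\rho$ is injective, because $P$ is strictly increasing in $u$. It is an immersion also along $u=0$, because $(x,\rho')\neq0$ there. It misses the projection of the top sheet of $C(\Lambda)$, since $e^{-s}P\le5/2$ on $S_\rho$.

Comparing $Y$ and $P$ on $S_\rho$ and on $C(\Pi_p)$, we see that their Lagrangian projections meet exactly where
\begin{equation}\label{eq:meet}
x-p=\tfrac32ux,\qquad|x-p|^2+u^3+\tfrac32u\rho'=0.
\end{equation}
The solutions with $u=0$ are those listed in the lemma, and the two values of $Z$ agree at them. Suppose that $u\ne0$. Substituting the first equation into the second gives
\[u^2+\tfrac94|x|^2u+\tfrac32\rho'=0.\]
Hence $-\tfrac94|x|^2\le u<0$, and the discriminant yields $\rho'\le\tfrac{27}{32}|x|^4<1$. From $p=(1+\tfrac32|u|)x$ we obtain
\begin{equation}\label{eq:range}
|p|^2\ge|x|^2+3|u||x|^2\ge|x|^2+\tfrac43u^2>\rho
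\qquad\text{and}\qquad|p|^2\le\tfrac{25}4|x|^2<7\rho.
\end{equation}
For $p=0$ this is impossible. For the other two values of $p$ it gives $\epsilon^2/7<\rho<4\epsilon^2$, so that $\rho'<1$ contradicts \eqref{eq:speed}.

A common point of $\mu_\rho$ and the zero section would solve \eqref{eq:meet} with $p=0$ and $\rho'=0$. If $u=0$ this forces $\rho=0$, and if $u\neq0$ it contradicts \eqref{eq:range}. This proves the last claim.

It remains to check transversality. Subtract the one-form $d(e^s|x|^2)$ from both Lagrangians, and put $F:=\rho(s)-|x|^2$. Write a tangent vector as $(v,\eta)$, with base component $v=(v_x,v_s)$ and fibre component $\eta$. At a double point the two tangent planes are then
\begin{equation}\label{eq:planes}
\{(v,\eta):dF(v)=0,\ \eta\in\RR\,dF\}\qquad\text{and}\qquad\{(v,\eta):\eta=-2e^s(v_x,0)\},
\end{equation}
where $dF=(-2p,\rho')$ and $\rho'=1$. For a common vector, the $s$-component of $\eta$ forces $\eta=0$. It follows that $v_x=0$, and then $dF(v)=0$ gives $v_s=0$.
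\end{proof}

\begin{lemma}[\bf Returning the meridian]\label{lem:return}
If $\epsilon$ is small, and $\rho_0>0$ is small depending on $\epsilon$, then $\mu_1$ is Legendrian isotopic to $\mu_{\rho_0}$ in the complement of $\Lambda$. The isotopy passes through translates of the spheres $\mu_\rho$ along the first coordinate axis.
\end{lemma}
\begin{proof}
All spheres that we use lie below $z=3$, so they miss the top sheet. By Lemma \ref{lem:grow}, the distance in $J^1\RR^k$ from $\mu_1$ to the zero section is positive, and it does not depend on $\epsilon$. By (P1) and (P2), for small $\epsilon$ we can therefore translate the centre of $\mu_1$ from $0$ to $-L+1$ without meeting $\Lambda$.

Over the unit ball around $-L+1$, the only sheets of $\Lambda$ are the top sheet and the zero section. By Lemma \ref{lem:grow} we can shrink $\rho$ from $1$ to $\rho_0$ there.

Since $\Lambda$ is embedded, some neighbourhood of the zero section over $-L\le x_1\le2$ meets no other sheet of $\Lambda$. For small $\rho_0$, the translates of $\mu_{\rho_0}$ with centres between $-L+1$ and $0$ lie in this neighbourhood, and they miss the zero section. So we can translate the small sphere back to the origin.
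\end{proof}

Fix $\epsilon<1/2$ and $\rho_0<\epsilon^2/7$ as in Lemma \ref{lem:return}, and put $\mu:=\mu_{\rho_0}$. Let $V_0$ be $C(\Lambda)\cup S_\rho$ for a function $\rho$ increasing from $-1$ to $\rho_0$. Here $S_\rho$ is an open ball, and the only double point lies on $C(\Pi_0)$. This proves (A).

Next take a function $\rho$ increasing from $\rho_0$ to $1$. Now $S_\rho$ is a cylinder, and there are two double points, at $\rho=\epsilon^2$ and $\rho=4\epsilon^2$. Follow this immersed cobordism by the cobordism from $\Lambda\cup\mu_1$ to $\Lambda\cup\mu$ that Lemmas \ref{lem:return} and \ref{lem:isotopy} provide. The result is $V_1$, which proves (B).

Finally let $k=2$. Grade $\Lambda$ by \eqref{eq:potential}, and grade all the spheres $\mu_\rho$, their translates and the $S_\rho$ by giving the part $u<0$ one and the same Maslov potential $m$. This grades $V_0$ and $V_1$ compatibly with all of their ends. The two planes in \eqref{eq:planes} depend continuously on $(p,s)\in\RR^2\times\RR$ and are always transverse. Hence the index of a double point depends only on the difference between $m$ and the potential of $\Pi_p$, and it changes by one when this difference does. The potentials of the three planes are $0$, $1$ and $0$, so the indices take two consecutive values. For a suitable $m$ these values are $1$ and $2$. This completes the proof of Proposition \ref{prp:main}.\qed

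\begin{thebibliography}{EEMS}

\bibitem[BST]{BST}
F.~Bourgeois, J.~Sabloff, and L.~Traynor.
Lagrangian cobordisms via generating families: construction and geography.
{\em Algebr. Geom. Topol.}, 15:2439--2477, 2015.

\bibitem[CST]{CST}
O.~Capovilla-Searle and L.~Traynor.
Nonorientable Lagrangian cobordisms between Legendrian knots.
{\em Pacific J. Math.}, 285:319--343, 2016.

\bibitem[Cha]{Cha}
B.~Chantraine.
Lagrangian concordance of Legendrian knots.
{\em Algebr. Geom. Topol.}, 10:63--85, 2010.

\bibitem[CDGG]{CDGG}
B.~Chantraine, G.~Dimitroglou~Rizell, P.~Ghiggini, and R.~Golovko.
Floer theory for Lagrangian cobordisms.
{\em J. Differential Geom.}, 114:393--465, 2020.

\bibitem[Che]{Che}
Y.~Chekanov.
Differential algebra of Legendrian links.
{\em Invent. Math.}, 150:441--483, 2002.

\bibitem[DR1]{DR1}
G.~Dimitroglou~Rizell.
Nontriviality results for the characteristic algebra of a DGA.
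{\em Math. Proc. Cambridge Philos. Soc.}, 162:419--433, 2017.

\bibitem[DR2]{DR2}
G.~Dimitroglou~Rizell.
Lifting pseudo-holomorphic polygons to the symplectisation of $P\times\RR$ and applications.
{\em Quantum Topol.}, 7:29--105, 2016.

\bibitem[DRG]{DRG}
G.~Dimitroglou~Rizell and R.~Golovko.
Estimating the number of Reeb chords using a linear representation of the characteristic algebra.
{\em Algebr. Geom. Topol.}, 15:2887--2920, 2015.

\bibitem[Ek1]{Ek1}
T.~Ekholm.
Rational symplectic field theory over $\ZZ_2$ for exact Lagrangian cobordisms.
{\em J. Eur. Math. Soc.}, 10:641--704, 2008.

\bibitem[Ek2]{Ek2}
T.~Ekholm.
Non-loose Legendrian spheres with trivial contact homology DGA.
{\em J. Topol.}, 9:826--848, 2016.

\bibitem[EEMS]{EEMS}
T.~Ekholm, Y.~Eliashberg, E.~Murphy, and I.~Smith.
Constructing exact Lagrangian immersions with few double points.
{\em Geom. Funct. Anal.}, 23:1772--1803, 2013.

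\bibitem[EESa]{EESa}
T.~Ekholm, J.~Etnyre, and J.~Sabloff.
A duality exact sequence for Legendrian contact homology.
{\em Duke Math. J.}, 150:1--75, 2009.

\bibitem[EES1]{EES1}
T.~Ekholm, J.~Etnyre, and M.~Sullivan.
Non-isotopic Legendrian submanifolds in $\RR^{2n+1}$.
{\em J. Differential Geom.}, 71:85--128, 2005.

\bibitem[EES2]{EES2}
T.~Ekholm, J.~Etnyre, and M.~Sullivan.
Orientations in Legendrian contact homology and exact Lagrangian immersions.
{\em Internat. J. Math.}, 16:453--532, 2005.

\bibitem[EES3]{EES3}
T.~Ekholm, J.~Etnyre, and M.~Sullivan.
Legendrian contact homology in $P\times\RR$.
{\em Trans. Amer. Math. Soc.}, 359:3301--3335, 2007.

\bibitem[EHK]{EHK}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an.
Legendrian knots and exact Lagrangian cobordisms.
{\em J. Eur. Math. Soc.}, 18:2627--2689, 2016.

\bibitem[EK]{EK}
T.~Ekholm and T.~K\'alm\'an.
Isotopies of Legendrian 1-knots and Legendrian 2-tori.
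{\em J. Symplectic Geom.}, 6:407--460, 2008.

\bibitem[Hen]{Hen}
M.~B. Henry.
Connections between Floer-type invariants and Morse-type invariants of Legendrian knots.
{\em Pacific J. Math.}, 249:77--133, 2011.

\bibitem[Lea]{Lea}
W.~G. Leavitt.
The module type of a ring.
{\em Trans. Amer. Math. Soc.}, 103:113--130, 1962.

\bibitem[Mur]{Mur}
E.~Murphy.
Loose Legendrian embeddings in high dimensional contact manifolds.
arXiv:1201.2245.

\bibitem[Ng]{Ng}
L.~Ng.
Computable Legendrian invariants.
{\em Topology}, 42:55--82, 2003.

\bibitem[Pol]{Pol}
L.~Polterovich.
The surgery of Lagrange submanifolds.
{\em Geom. Funct. Anal.}, 1:198--210, 1991.

\bibitem[Sau]{Sau}
D.~Sauvaget.
Curiosit\'es lagrangiennes en dimension 4.
{\em Ann. Inst. Fourier}, 54:1997--2020, 2004.

\bibitem[Sei]{Sei}
P.~Seidel.
Graded Lagrangian submanifolds.
{\em Bull. Soc. Math. France}, 128:103--149, 2000.

\bibitem[SV]{SV}
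C.~Shonkwiler and D.~S. Vela-Vick.
Legendrian contact homology and nondestabilizability.
{\em J. Symplectic Geom.}, 9(1), 2011.

\bibitem[Siv1]{Siv1}
S.~Sivek.
A bordered Chekanov--Eliashberg algebra.
{\em J. Topol.}, 4:73--104, 2011.

\bibitem[Siv2]{Siv2}
S.~Sivek.
The contact homology of Legendrian knots with maximal Thurston--Bennequin invariant.
{\em J. Symplectic Geom.}, 11:167--178, 2013.

\end{thebibliography}

\end{document}
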